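\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\cost}{\mathbf{cost}}

\title{Vertex exploration of temporal graphs of bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every always-connected temporal graph on $n$ vertices whose underlying graph has bounded path-width can be explored in $\mathcal{O}(n\log n)$ steps. This is optimal already for path-width $2$. The best previous bound, even for grids with two rows, was $\mathcal{O}(n\log^3 n)$. Our proof shows that a constant fraction of any prescribed set of vertices can be visited in $\mathcal{O}(n)$ steps, and it yields a polynomial-time algorithm. We also show that neither bound extends to bounded tree-width: for every fixed $k\geq 3$, exploring an always-connected temporal graph of tree-width $k$ can require $n\log n\,(\log\log n)^{k-2-o(1)}$ steps.
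\end{abstract}

\section{Introduction}\label{sec:intro}
A connected static graph can be explored in linear time by walking around a spanning tree. When the edges change over time, exploration is much harder, and it remains hard on very simple underlying graphs. Bumpus and Meeks~\cite{BM} showed that deciding the existence of a temporal Euler circuit is NP-complete at path-width $2$. Bodlaender and van der Zanden~\cite{BZ} showed the same for visiting all vertices by a deadline, even if the graph is connected at every time. These results leave open how much narrowness helps the explorer: does a narrow temporal graph always \emph{have} a fast exploration?

We study this question for vertex exploration, which was introduced by Michail and Spirakis~\cite{MS}. As usual, we assume that the graph is \emph{always-connected} and that the explorer knows it in advance. Erlebach, Hoffmann and Kammer~\cite{EHK} proved that the worst-case exploration time is then $\Theta(n^2)$. They also gave upper bounds of $\mathcal{O}(n^{3/2}\log n)$ for bounded tree-width and $\mathcal{O}(n\log^3 n)$ for grids with two rows, as well as a construction of bounded path-width that needs $\Omega(n\log n)$ steps.

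The bound in terms of tree-width was improved in~\cite{AGMZ,BGMRS,AS}. Most recently, Meintrup~\cite{M}, building on Bastide et al.~\cite{BGMRS}, proved that $\mathcal{O}(n\log^3 n)$ steps suffice whenever the underlying graph has $\mathcal{O}(n)$ edges. This left a gap of $\log^2 n$ for both bounded path-width and bounded tree-width. The gap for grids with two rows is singled out by Kammer, Kiefer and Meintrup~\cite{KKM}.

We close the gap for path-width. If the underlying graph has path-width $k$, then $2^{\mathcal{O}(k^2)}n\log n$ steps suffice (Theorem~\ref{thm:main}). Hence the worst-case exploration time is $\Theta(n\log n)$ for each fixed path-width $k\geq2$, and for grids with any fixed number $h\geq3$ of rows. No bound on the degrees is needed.

Since static trees are as easy to explore as paths, one might expect the same answer for tree-width. This turns out to be false. For each fixed $k\geq3$ we construct temporal graphs of tree-width at most $k$ that require $n\log n\,(\log\log n)^{k-2-o(1)}$ steps (Theorem~\ref{thm:tw}). The previous lower bound for bounded tree-width was $\Omega(n\log n)$.

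The upper bounds of $\mathcal{O}(n\log^3 n)$ pay for each of $\log n$ length scales. We avoid this by inducting on the width instead of the length. If one vertex cannot quickly reach another that is nearby in the path decomposition, then a stretch of the graph next to one of them separates, for a while, into two narrower graphs. The explorer follows a randomly chosen timetable along the decomposition and treats such stretches recursively. If it chooses stretches that are locally almost as long as possible, then nothing can obstruct the journeys between them.

Some ingredients are borrowed. Repeatedly visiting a constant fraction of the remaining vertices is an idea from~\cite{EHK}. Reassigning vertices between distant parts of a graph underlies the lower bounds in~\cite{EHK,C}; our contribution there is a way of nesting such constructions so that their delays multiply. The covering arguments in Section~\ref{sec:upper} are versions of the Vitali lemma and the Hardy--Littlewood maximal inequality.

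\textbf{Outline.} Section~\ref{sec:notation} contains the definitions, and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:strips} introduces \emph{strips}, the objects on which we induct, and proves the dichotomy between reaching and separating. Section~\ref{sec:upper} derives the upper bound. These two sections can be read independently of Section~\ref{sec:lower}. We end with open problems in Section~\ref{sec:discussion}.

\section{Background and notation}\label{sec:notation}
We follow Diestel~\cite{D} for graph-theoretic terminology. Intervals consist of integers unless we say otherwise, and $[N]=\{1,\dots,N\}$.

A \emph{temporal graph} $\mathcal{G}$ is a sequence $G_1,G_2,\dots$ of graphs, called \emph{snapshots}, on a common set of $n$ vertices. It is \emph{always-connected} if every snapshot is connected. Its \emph{underlying graph} is the union of its snapshots, and its path-width and tree-width are those of the underlying graph.

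A \emph{walk} from time $s$ to time $s'$ is a sequence $z_s,\dots,z_{s'}$ of vertices such that, in each \emph{step} $t$ with $s\leq t<s'$, either $z_{t+1}=z_t$ or $z_tz_{t+1}\in E(G_t)$. Steps of the second kind are \emph{moves}. An \emph{exploration} is a walk that starts at time $1$ and visits every vertex.

\begin{framed}
\noindent\textsc{Temporal Exploration}\\
\textbf{Input:} An always-connected temporal graph $\mathcal{G}$ and a vertex $z$.\\
\textbf{Task:} Find an exploration of $\mathcal{G}$ from $z$ with as few steps as possible.
\end{framed}

In an always-connected temporal graph, the set of vertices reachable from a given start grows in every step until it contains all vertices. This gives the following standard fact.

\begin{lemma}[\cite{EHK,MS}]\label{lem:reach}
In an always-connected temporal graph, every vertex can reach every other vertex within $n-1$ steps, starting at any time.
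\end{lemma}

In particular, only the first $n^2$ snapshots matter for an optimal exploration. We use infinite sequences purely for convenience.

\section{Lower bounds for temporal exploration}\label{sec:lower}
We begin with a short variant of the $\Omega(n\log n)$ bound of~\cite{EHK}. It shows for which widths our upper bound is tight, and it illustrates the mechanism behind Theorem~\ref{thm:tw}.

\begin{lemma}\label{lem:pw2}
For $N=2^r$ with $r\geq1$, there is an always-connected temporal graph that needs more than $2Nr$ steps to explore and whose underlying graph is a spanning subgraph of the $3\times2N$ grid of path-width $2$.
\end{lemma}
\begin{proof}
Write $a_i,m_i,b_i$ for the vertices of column $i$. The paths $a_1\dots a_{2N}$ and $b_1\dots b_{2N}$, the edge $m_1b_1$ and the edges $a_im_i$ for $i\leq N$ are always present. Label $m_{N+1},\dots,m_{2N}$ by the binary strings of length $r$. Divide the first $2Nr$ steps into $r$ periods of $2N$ steps. In period $j$, join a labelled vertex $m_i$ to $a_i$ if its $j$-th bit is $0$, and to $b_i$ otherwise. Afterwards, repeat the last snapshot.

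Within one period, a walk cannot enter labelled vertices from both outer rows, since it would have to pass through $m_1$ in between. So each period has a value of its bit for which no labelled vertex is entered. A walk starting at $m_1$ therefore misses the vertex labelled by these $r$ values. The bags $\{a_i,m_i,b_i\}$, $\{a_i,b_i,a_{i+1}\}$, $\{b_i,a_{i+1},b_{i+1}\}$ form a path decomposition.
\end{proof}

For tree-width we alternate two operations. \emph{Switching} makes it expensive to visit \emph{almost all} vertices of a specified set, and raises the tree-width by one. \emph{Stacking} turns this into a cost for visiting \emph{any} given fraction, and preserves the tree-width.

Fix a large integer $n$. In the rest of this section, all walks end by time $n^2$. A \emph{gadget} is an always-connected temporal graph with a \emph{root} and a non-empty set of other vertices, called \emph{terminals}. The \emph{size} of a gadget is its number of non-root vertices. For a walk in a gadget and $\eta\geq0$, put
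\[
\cost_\eta=(\text{number of moves})+\eta\cdot(\text{number of steps ending away from the root}).
\]

\begin{definition}
A \emph{$(v,H,\eta)$-gadget} is a gadget of size at most $v$ with the following property. If a walk starts at the root, at any time, and visits a fraction $\alpha$ of the terminals, then it has $\cost_\eta\geq Hv\alpha$.
\end{definition}

For example, a static path with $v$ edges, whose ends are the root and the only terminal, is a $(v,1,0)$-gadget.

\begin{lemma}[Switching]\label{lem:switch}
Let $\Gamma$ be a $(v,H,\eta)$-gadget with $\lambda$ terminals and tree-width at most $w$. Let $P\geq8$ and $m\geq1$, suppose that $1\leq H\leq P$, and let $R,\ell$ be positive integers with
\[
17mPe^m\ln n\leq\ell\leq v/\lambda .
\]
There is a gadget of size at most $5Rv$, with $R\ell\lambda$ terminals and tree-width at most $w+1$, in which every walk from the root that visits a fraction $\alpha$ of the terminals satisfies
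\begin{equation}\label{eq:switch}
\cost_{\eta+H/R}\;\geq\;Rv\,\frac{Hm}{\ln P}\,\bigl(1-2e^m(1-\alpha)\bigr).
\end{equation}
Moreover, if $\alpha>0$, then the walk makes at least $Rv$ moves.
\end{lemma}
\begin{proof}
\textbf{The switching pattern.} We first find sets $Q_1,Q_2,\ldots\subseteq[\ell]$ with the following property.
\begin{itemize}
\item[$(*)$] If $E,E'\subseteq[n^2]$ are disjoint and $|E|\ln P+2|E'|/P\leq m$, then at least $e^{-m}\ell/2$ elements of $[\ell]$ lie in every $Q_f$ with $f\in E$ and in no $Q_f$ with $f\in E'$.
\end{itemize}
Put each element in each set independently with probability $1/P$. For fixed $E,E'$, an element is as required with probability $P^{-|E|}(1-1/P)^{|E'|}\geq e^{-m}$. By the Chernoff bound, $(*)$ fails for this pair with probability at most $\exp(-e^{-m}\ell/8)<n^{-2mP}$. Since $|E|+|E'|\leq mP/2$, there are at most $(2n^2+1)^{mP/2}\leq n^{2mP}$ pairs. So suitable sets exist.

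\textbf{The gadget.} Join a new root $o$ to two vertices $a$ and $b$ by static paths of length $Rv$. Take copies $\Gamma_1,\dots,\Gamma_R$ of $\Gamma$ and identify their roots with $a$. Join $b$ to new vertices $b_1,\dots,b_R$ by static paths of length $v$. We call the terminals of the copies \emph{hubs}. For each hub $h$, add vertices $h^1,\dots,h^\ell$; these are the new terminals.

Divide time into \emph{periods} of $Rv$ steps. If $h$ is a hub of $\Gamma_i$, then during period $f$ the only neighbor of $h^j$ is $b_i$ if $j\in Q_f$, and $h$ otherwise.

Every snapshot is connected, and the size is at most $4Rv+R\ell\lambda\leq5Rv$. Attaching leaves to $\Gamma_i$ and then making $b_i$ adjacent to all its vertices gives tree-width at most $w+1$. The static paths together with the edges $ab_i$ form a graph of tree-width $2\leq w+1$. Our underlying graph is contained in the clique-sum of these graphs along the edges $ab_i$, so it has tree-width at most $w+1$.

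\textbf{Most hubs need repeated visits.} Cut a walk from $o$ into \emph{pieces}, one for each period, with consecutive pieces sharing an end. For a hub $h$ of $\Gamma_i$, let $E_h$ and $E'_i$ be the sets of periods whose pieces contain $h$ and $b_i$ respectively. These sets are disjoint, because within one period every route between $h$ and $b_i$ uses the $a$--$b$ path of length $2Rv$. Put
\[
x_h=|E_h|\ln P+2|E'_i|/P .
\]
A terminal $h^j$ can only be entered from $h$ or from $b_i$. So, if $x_h\leq m$, then by $(*)$ the walk misses at least a fraction $e^{-m}/2$ of $h^1,\dots,h^\ell$. This can happen for at most a fraction $2e^m(1-\alpha)$ of the hubs. The average $\bar x$ of $x_h$ over all hubs therefore satisfies
\begin{equation}\label{eq:avg}
\bar x\geq m\bigl(1-2e^m(1-\alpha)\bigr).
\end{equation}

\textbf{Repeated visits are expensive.} In a given period there are $2R$ disjoint \emph{branches}: the graphs $\Gamma_i-a$ and the $b$--$b_i$ paths without $b$, each together with the terminals currently attached to it. Define the \emph{gain} of a piece to be $\sum_i(Hv\alpha_i+v\beta_i)$. Here $\alpha_i$ is the fraction of the hubs of $\Gamma_i$ that the piece contains, and $\beta_i\in\{0,1\}$ indicates whether it contains $b_i$.

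Consider a branch in which the piece does not start. If it is the branch of $b_i$, then the piece makes at least $v\beta_i$ moves on the $b$--$b_i$ path. If it is the branch of $\Gamma_i$, map the attached terminals to their hubs and everything outside the branch to $a$. This turns the piece into a walk in $\Gamma_i$ from its root, which has $\cost_\eta\geq Hv\alpha_i$. The branch in which the piece starts, if there is one, contributes at most $Hv$ to the gain. Thus the gain of a piece is at most its $\cost_\eta$, plus $Hv$ if it starts in a branch.

All branches are at distance more than $Rv$ from $o$ in the underlying graph. So, if a piece starts in a branch, then all $Rv$ steps of the preceding period belong to the walk and end away from $o$. Charging $H/R$ to each of these steps shows that the total gain is at most $\cost_{\eta+H/R}$. On the other hand, the total gain equals
\[
\sum_{i=1}^R\Bigl(\frac{Hv}{\lambda}\sum_{h\text{ hub of }\Gamma_i}|E_h|+v|E'_i|\Bigr)\;\geq\;Rv\,\frac{H}{\ln P}\,\bar x ,
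\]
since $2H\leq P\ln P$. Together with~\eqref{eq:avg}, this proves~\eqref{eq:switch}. The last assertion holds because every terminal lies in a branch.
\end{proof}

Now fix an integer $d\geq1$, assume that $n$ is sufficiently large in terms of $d$, and set
\begin{equation}\label{eq:params}
L=\ln n,\quad g=\lceil L^{1/(d+1)}\rceil,\quad m=\tfrac12\ln g,\quad P=(\ln L)^d,\quad R=\ell=\lceil L^2\rceil .
\end{equation}
Then $\ell\geq17mPe^m\ln n$. A \emph{$(V,H,\eta)$-family} consists of a $(Vs,H,\eta)$-gadget for every positive integer $s$, all with the same number $\lambda\leq V$ of terminals.

\begin{lemma}[Stacking]\label{lem:stack}
If there is a $(V,H,\eta)$-family of tree-width at most $w$ with $1\leq H\leq P$, then there is a $(V',H',\eta')$-family of tree-width at most $w+1$ with
\[
V'\leq5g(R\ell V)^g,\qquad H'=\frac{Hm}{20\ln P},\qquad\eta'=g\,(\eta+H/R).
\]
\end{lemma}
\begin{proof}
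Let $\Delta(s)$ be the result of applying Lemma~\ref{lem:switch} to the $(V\ell s,H,\eta)$-gadget of the family. It has $\mu=R\ell\lambda$ terminals. Given $s$, we build a gadget in $g$ \emph{generations}. Generation $1$ is a copy of $\Delta(s\mu^{g-1})$. For $1<i\leq g$, generation $i$ consists of $\mu^{i-1}$ copies of $\Delta(s\mu^{g-i})$, one rooted at each terminal of generation $i-1$. The terminals of the new gadget are those of generation $g$.

Put $u=R\ell Vs\mu^{g-1}$ and $V'=5gR\ell V\mu^{g-1}$. The new gadget has size at most $5gu=V's$, and it has $\mu^g\leq V'$ terminals. The copies are glued at cut-vertices, so its tree-width is at most $w+1$.

Consider a walk from the root that visits a fraction $\alpha_i$ of the terminals of generation $i$. Then $1=:\alpha_0\geq\alpha_1\geq\dots\geq\alpha_g=:\alpha$, and we may assume that $\alpha>0$. Project the walk onto each copy, by mapping every vertex outside the copy to the cut-vertex separating it from the copy. Each move survives in one projection. Each step ends away from the root in at most $g$ projections, and in none if it ends at the root of the whole gadget. So $\cost_{\eta'}$ of the walk is at least the sum of $\cost_{\eta+H/R}$ over its projections.

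Call generation $i$ \emph{thorough} if $\alpha_i\geq(1-e^{-m}/4)\alpha_{i-1}$. Sum~\eqref{eq:switch} over the $\alpha_{i-1}\mu^{i-1}$ copies in generation $i$ whose roots are visited. This shows that a thorough generation costs at least
\[
\alpha_{i-1}u\,\frac{Hm}{\ln P}\Bigl(1-2e^m\Bigl(1-\frac{\alpha_i}{\alpha_{i-1}}\Bigr)\Bigr)\geq\frac{\alpha uHm}{2\ln P}.
\]
If at least $g/2$ generations are thorough, then the total cost is at least $5guH'\alpha=H'V's\alpha$, as required. Otherwise
\[
\alpha\leq\exp(-ge^{-m}/8)=\exp(-\sqrt g/8)\leq1/(5gH')
\]
for large $n$. In this case the walk makes at least $u\geq5guH'\alpha$ moves in generation $1$, which again suffices.
\end{proof}

\begin{theorem}\label{thm:tw}
For every fixed $k\geq3$ and all large $n$, there is an always-connected temporal graph with $n$ vertices and tree-width at most $k$ whose exploration from a suitable vertex requires
\[
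\Omega\!\left(n\log n\cdot\frac{(\log\log n)^{k-2}}{(\log\log\log n)^{k-1}}\right)
\]
steps.
\end{theorem}
\begin{proof}
Use the parameters~\eqref{eq:params} with $d=k-2$. Static paths form a $(1,1,0)$-family of tree-width $1$. Applying Lemma~\ref{lem:stack} repeatedly gives, for each $i\leq d$, a $(V_i,H_i,\eta_i)$-family of tree-width at most $i+1$ with
\[
H_i=\Bigl(\frac{m}{20\ln P}\Bigr)^i,\qquad \eta_i\leq\frac{ig^iP}{R}=o(1),\qquad\ln V_i=\mathcal{O}(g^i\ln L)=o(L).
\]
Each application is valid, since $1\leq H_i\leq P$ for large $n$.

From the last family take the gadget with $s=\lfloor(n-1)/(5RV_d)\rfloor$, and put $v=V_ds$. As $V_d=n^{o(1)}$, we have $n/6\leq Rv\leq(n-1)/5$. Apply Lemma~\ref{lem:switch} once more, with the same $P$ and $R$, but with $L/3$ in place of $m$ and $\lceil\sqrt n\rceil$ in place of $\ell$. Its hypotheses hold because $e^{L/3}=n^{1/3}$ and $v/\lambda\geq s=n^{1-o(1)}$.

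The resulting gadget has tree-width at most $d+2=k$. Attach static leaves to its root until it has $n$ vertices. A walk with $T$ steps has $\cost_1\leq2T$, and $\eta_d+H_d/R\leq1$. By~\eqref{eq:switch} with $\alpha=1$, every exploration from the root therefore has at least $nLH_d/(36\ln P)$ steps. Since $m=\Theta(\log\log n)$ and $\ln P=\Theta(\log\log\log n)$, this is the stated bound.
\end{proof}

Stopping after the first application of Lemma~\ref{lem:stack}, with $d=1$ and $s=\lfloor(n-1)/V_1\rfloor$, gives the following.

\begin{corollary}\label{cor:tw2}
For all large $n$ there is an always-connected temporal graph with $n$ vertices and tree-width at most $2$, with a vertex $o$ and a set $X$ of vertices, in which visiting a fraction $\alpha$ of $X$ from $o$ takes $\Omega(\alpha n\log\log n/\log\log\log n)$ steps.
\end{corollary}

\section{Strips}\label{sec:strips}
We now turn to the upper bound; the parameters of Section~\ref{sec:lower} play no further role. We want to divide a temporal graph into the vertices that have been reached from some source and those that have not. These two parts change over time and need not be connected. The following definition allows for both features.

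\begin{definition}
A \emph{strip} of \emph{size} $N$ consists of an interval $J$ of $N$ \emph{columns}, an interval $W$ of $N$ \emph{times}, a finite set $V$ of vertices, a non-empty interval $I(v)\subseteq J$ for each $v\in V$, and a graph $H_t$ on a set $V_t\subseteq V$ for each $t\in W$, such that
\begin{enumerate}
\item for each $v\in V$, the times $t$ with $v\in V_t$ form a non-empty interval, and
\item if $u$ and $v$ are adjacent in some $H_t$, then $I(u)\cap I(v)\neq\emptyset$.
\end{enumerate}
The \emph{bag} of a column $c$ is $\{v\in V:c\in I(v)\}$, and the \emph{width} of the strip is the largest size of a bag. Its \emph{fragmentation} is the average, over $t\in W$, of the number of components of $H_t$.
\end{definition}

Walks in a strip are defined as before, with the extra requirement that $z_t\in V_t$. A vertex is \emph{permanent} if it lies in every $V_t$; a walk can always wait at such a vertex. A vertex $v$ \emph{meets} a set of columns if $I(v)$ does.

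The union of the intervals $I(v)$ over a connected subgraph of $H_t$ is an interval, which we call its \emph{span}. If a component of $H_t$ has span $[p,p']$, then we call $(p,t)$ and $(p',t)$ \emph{breaks}. Breaks are counted with multiplicity, two for each component.

Let $S\subseteq J$ and $W'\subseteq W$ be intervals of equal length. Let $U_t\subseteq V_t$, for $t\in W'$, be sets such that each vertex belongs to $U_t$ for a (possibly empty) interval of times. These data define a \emph{substrip on $S$}. Its graph at time $t$ is the subgraph of $H_t$ induced by the vertices of $U_t$ that meet $S$. Vertices that never occur are discarded, and each $I(v)$ is replaced by $I(v)\cap S$. This is a strip, because three pairwise intersecting intervals have a common point. Every walk in a substrip is a walk in the original strip.

For the rest of the paper, fix an integer $k\geq1$ and put
\[
q=(k+1)^2,\qquad K=2k^2+4 .
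\]

\begin{definition}
Consider a strip of width at most $w$. An interval $S$ of columns \emph{splits during} an interval $Z$ of times if there are two substrips on $S$, with all their times in $Z$, such that
\begin{enumerate}
\item both have width at most $w-1$ and fragmentation at most $q$, and
\item every permanent vertex meeting $S$ is permanent in at least one of them.
\end{enumerate}
\end{definition}

\begin{lemma}[Reach or split]\label{lem:dichotomy}
Consider a strip of width at most $w$, where $w\leq k$. Let $u$ and $v$ be permanent vertices in the bags of columns $c<c'$ respectively. Put $R=c'-c$ and
\[
S^-=[c-R+1,c],\qquad S^+=[c',c'+R-1],\qquad Y=[c-R+1,c'+R-1].
\]
Let $Z\subseteq W$ be an interval of $KR$ times. Suppose that $Y\subseteq J$ and that $Y\times Z$ contains at most $R$ breaks. Then there is a walk from $u$ at time $\min Z$ to $v$ at time $\max Z$, or one of $S^-$ and $S^+$ splits during $Z$.
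\end{lemma}
\begin{proof}
For $t\in Z$, let $F_t\subseteq V_t$ be the set of vertices that a walk starting from $u$ at time $\min Z$ can occupy at time $t$. Once a vertex belongs to one of these sets, it belongs to the later ones for as long as it is present. Suppose that the desired walk does not exist. Then $u\in F_t$ and $v\notin F_t$ for all $t\in Z$.

Call an edge of $H_t$ \emph{crossing} if both its ends meet $Y$ and exactly one of them lies in $F_t$. At every later time, each end of such an edge is either reached or absent. So a pair of vertices forms a crossing edge at most once. The two ends share a bag of $Y$, and hence there are at most $3\binom k2R$ crossing edges during $Z$.

Call $t\in Z$ \emph{quiet} if $H_t$ has no crossing edge and $Y\times\{t\}$ contains no break. At most $(3\binom k2+1)R\leq2k^2R$ times are not quiet, so at least $4R$ times are quiet.

\begin{claim}\label{claim:side}
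For each quiet time $t$ there is $S\in\{S^-,S^+\}$ such that every bag of $S$ intersects both $F_t$ and $V_t\setminus F_t$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:side}]
Let $H$ be the subgraph of $H_t$ induced by the vertices meeting $Y$. Since there is no crossing edge, each component of $H$ lies inside $F_t$ or is disjoint from it.

Every component of $H$ meets one of the two end columns of $Y$. Otherwise its span would lie inside $Y$, so it would be a component of $H_t$ and would give a break in $Y\times\{t\}$. It follows that each of the components of $u$ and $v$ in $H$ has a span containing $S^-$ or $S^+$.

The span of the component of $u$ in $H_t$ contains $c$ and has no end in $Y$, so it contains $Y$. Take a shortest path in $H_t$ between the two end bags of $Y$. If this path has internal vertices, then their span avoids both end columns. It cannot lie to the left or to the right of $Y$, since then one end of the path would belong to both end bags. Thus the path lies in $H$, and some component $D$ of $H$ has a span containing $Y$.

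If $D\subseteq F_t$, then $D$ and the component of $v$ prove the claim. Otherwise $D$ and the component of $u$ do.
\end{proof}

Some $S\in\{S^-,S^+\}$ satisfies the claim for at least $2R$ quiet times. Let $t_1$ and $t_2$ be the first and last of these. Define two substrips on $S$ by
\[
U_t=V_t\setminus F_t\ \ (t_1\leq t<t_1+R)\qquad\text{and}\qquad U_t=F_t\ \ (t_1+R\leq t<t_1+2R).
\]
All these times lie in $[t_1,t_2]$. In both substrips, each vertex is present for an interval of times.

\textbf{Width.} Every bag of $S$ contains a vertex of $F_{t_1}$, which never occurs in the first substrip. It also contains a vertex of $V_{t_2}\setminus F_{t_2}$, which never occurs in the second. So both have width at most $w-1$.

\textbf{Permanent vertices.} A permanent vertex meeting $S$ is permanent in the second substrip if it belongs to $F_{t_1+R-1}$, and in the first otherwise.

\textbf{Fragmentation.} Fix one of the substrips. At each of its $R$ times, at most $2k$ components meet an end column of $S$. Any other component has its span inside $S$. Either it is incident with a crossing edge whose ends share a bag of $S$, or it is a component of $H_t$ and gives a break in $Y\times Z$. Each crossing edge is incident with at most one component of the substrip. The total number of components over all $R$ times is therefore at most $2kR+\binom k2R+R\leq qR$.
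\end{proof}

\section{Exploration in bounded path-width}\label{sec:upper}
A \emph{marking} of a strip consists of a set $M$ of columns and, for each $c\in M$, a permanent vertex $x(c)$ in the bag of $c$. These vertices need not be distinct. A walk \emph{collects} the column $c\in M$ if it visits $x(c)$. For $0<\rho\leq1$, define
\[
\gamma(0,\rho)=1,\qquad\gamma(w,\rho)=\frac{\rho^2}{31200\,Kq}\;\gamma\Bigl(w-1,\frac{\rho}{300}\Bigr).
\]

\begin{theorem}\label{thm:strip}
Let $w\leq k$ and $0<\rho\leq1$. Every strip of size $N$, width at most $w$ and fragmentation at most $q$, with at least $\rho N$ marked columns, contains a walk that collects at least $\gamma(w,\rho)N$ columns.
\end{theorem}
\begin{proof}
We use induction on $w$. For $w=0$ no column can be marked, and there is nothing to prove. Let $w\geq1$, assume that $J=W=[N]$, and put
\[
\rho'=\frac{\rho}{300},\qquad\gamma'=\gamma(w-1,\rho'),\qquad\delta=\frac{\rho}{300Kq},\qquad\ell=\lfloor\delta N\rfloor .
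\]
We must collect $\gamma(w,\rho)N=\gamma'\rho\delta N/104$ columns. If $\ell=0$, a single marked column suffices. So assume that $\ell\geq1$, and hence $\ell\geq\delta N/2$.

\textbf{Choosing a timetable.} For $b,t_0\in[N]$, define
\[
B=[b,b+\ell-1],\qquad B^+=[b-\ell,b+2\ell-1],\qquad T(p)=t_0+3K(p-b).
\]
Our walk will collect columns of $B$, reaching column $p$ at roughly time $T(p)$.

\begin{claim}\label{claim:timetable}
We can choose $b$ and $t_0$ so that
\begin{itemize}
\item[\textbf{T1}] $B^+\subseteq[N]$, and $T(p)\in[N]$ for all $p\in B$;
\item[\textbf{T2}] for every integer $R\geq1$, at most $R$ breaks $(p,t)$ satisfy $p\in B^+$ and $|t-T(p)|\leq5KR$;
\item[\textbf{T3}] $|M\cap B|\geq\rho\ell/2$.
\end{itemize}
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:timetable}]
Choose $b$ and $t_0$ independently and uniformly from $[N]$. Then \textbf{T1} fails with probability at most $(3+3K)\delta\leq Kq\delta$.

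Let $\beta$ be the number of breaks with column in $B^+$. There are at most $2qN$ breaks, so $\mathbb{E}\beta\leq6q\ell$. Fix $b$, and call $t-3K(p-b)$ the \emph{shadow} of such a break $(p,t)$. If \textbf{T2} fails for $t_0$, then for some $R$ the interval $[t_0-5KR,t_0+5KR]$ contains more than $R$ shadows, counted with multiplicity. This interval has at most $11KR$ elements. Take a minimal family of such intervals covering all failing values of $t_0$. By minimality no point lies in three of them, so at most $22K\beta$ values of $t_0$ fail. Hence \textbf{T2} fails with probability at most $132Kq\delta$.

Every column $c\geq\ell$ lies in $B$ with probability $\ell/N$, so $\mathbb{E}|M\cap B|\geq(\rho-\delta)\ell$. The outcomes that violate \textbf{T1} or \textbf{T2} contribute at most $133Kq\delta\ell$ to this expectation. The remaining outcomes contribute at least $(\rho-134Kq\delta)\ell\geq\rho\ell/2$, so one of them satisfies \textbf{T3}.
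\end{proof}

Fix such a choice and put $M_0=M\cap B$.

\textbf{Finding the obstructions.} Let $c<c'$ be columns of $M_0$, and put $R=c'-c$. Then $T(c')=T(c)+3KR$. We reserve the middle third of this time for the journey from $x(c)$ to $x(c')$, namely
\[
Z(c,c')=[\,T(c)+KR,\ T(c)+2KR-1\,].
\]
Let $Y$ be as in Lemma~\ref{lem:dichotomy}. Then $Y\subseteq B^+$, and $|t-T(p)|\leq5KR$ for all $(p,t)\in Y\times Z(c,c')$. By \textbf{T1} and \textbf{T2}, the lemma applies. If $x(c)$ cannot reach $x(c')$ during $Z(c,c')$, then the lemma gives an interval of length $R$ that contains $c$ or $c'$ and splits during $Z(c,c')$.

Call the intervals obtained in this way \emph{stretches}. We also regard each singleton $\{c\}$ with $c\in M_0$ as a stretch. For $c\in M_0$, let $r(c)$ be the greatest length of a stretch containing $c$. By construction, the following hold.
\begin{itemize}
\item[\textbf{S1}] Every stretch $S$ lies in $B^+$. If $|S|>1$, then $S$ splits during an interval $Z$ such that $|t-T(p)|\leq5K|S|$ for all $(p,t)\in S\times Z$.
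\item[\textbf{S2}] If $c,c'\in M_0$ and $c'-c>\max\{r(c),r(c')\}$, then $x(c)$ can reach $x(c')$ during $Z(c,c')$.
\end{itemize}
In view of \textbf{S2}, we want to enter and leave a stretch only at columns that lie in no much longer stretch. For a stretch $S$, we therefore put
\[
M(S)=\{c\in M_0\cap S:r(c)<2|S|\},
\]
and we call $S$ \emph{dense} if $|M(S)|\geq2\rho'|S|$.

\begin{claim}\label{claim:dense}
At least $\rho\ell/4$ columns of $M_0$ lie in dense stretches.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:dense}]
Let $M_1$ be the set of columns of $M_0$ that lie in no dense stretch. For each $c\in M_1$, fix a stretch $S_c\ni c$ of length $r(c)$. It is not dense. Identify each column $p$ with the real interval $[p,p+1)$, and call the middle third of a stretch its \emph{core}.

Suppose that the cores of $S_c$ and $S_{c'}$ intersect, so that their centers are at most $(|S_c|+|S_{c'}|)/6$ apart. If $|S_c|\geq2|S_{c'}|$, this is at most $(|S_c|-|S_{c'}|)/2$. Then $c'\in S_{c'}\subseteq S_c$, contrary to the choice of $S_{c'}$. So the two lengths differ by a factor of less than $2$.

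For a real number $y$, let $C_y$ be the set of $c\in M_1$ for which the core of $S_c$ contains $y$. If $C_y\neq\emptyset$, then the stretches $S_c$ with $c\in C_y$ have a common point, so two of them, say $S'$ and $S''$, cover their union. By the previous paragraph, $C_y\subseteq M(S')\cup M(S'')$ and
\[
\sum_{c\in C_y}\frac{3}{|S_c|}\;\leq\;\frac{6|M(S')|}{|S'|}+\frac{6|M(S'')|}{|S''|}\;\leq\;24\rho'.
\]
Integrate the left-hand side over $y\in B^+$. Each $c\in M_1$ contributes exactly $1$, so $|M_1|\leq72\rho'\ell\leq\rho\ell/4$. The claim now follows from \textbf{T3}.
\end{proof}

\textbf{Selecting stretches.} Go through the dense stretches in order of non-increasing length. Select a stretch unless it is at distance less than $5|S|$ from a previously selected stretch $S$. Let $\mathcal{S}$ be the selected family. Any two members $S,S'$ of $\mathcal{S}$ are at distance at least $5\max\{|S|,|S'|\}$. Moreover, every column of a dense stretch is within distance $6|S|$ of some $S\in\mathcal{S}$. Claim~\ref{claim:dense} thus gives
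\begin{equation}\label{eq:total}
13\sum_{S\in\mathcal{S}}|S|\geq\rho\ell/4 .
\end{equation}

\textbf{Walking inside a stretch.} Let $S\in\mathcal{S}$. If $S=\{c\}$, let $P_S$ be the walk consisting of $x(c)$ at time $T(c)$. Otherwise $S$ splits as in \textbf{S1}. In one of the two substrips, $x(c)$ is permanent for at least $|M(S)|/2\geq\rho'|S|$ columns $c\in M(S)$. Mark these columns and apply the induction hypothesis to that substrip. Trim the resulting walk so that it starts and ends at marked vertices, and call it $P_S$.

In both cases, $P_S$ collects at least $\gamma'|S|$ columns of $M(S)$. Each of its ends is a vertex $x(c)$ with $c\in M(S)$, occupied at a time within $5K|S|$ of $T(c)$.

\textbf{Joining the walks.} Let $S$ and $S'$ be consecutive members of $\mathcal{S}$, from left to right. Suppose that $P_S$ ends at $x(c)$ and $P_{S'}$ starts at $x(c')$, where $c\in M(S)$ and $c'\in M(S')$. Then
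\[
R:=c'-c\geq5\max\{|S|,|S'|\}>\max\{r(c),r(c')\}.
\]
By \textbf{S2}, $x(c)$ can reach $x(c')$ during $Z(c,c')$. The walk $P_S$ ends no later than $T(c)+5K|S|\leq T(c)+KR$. The walk $P_{S'}$ starts no earlier than $T(c')-5K|S'|\geq T(c)+2KR$. As $x(c)$ and $x(c')$ are permanent, we can wait at them to join these three walks.

Doing this for all consecutive pairs gives a single walk. The selected stretches are disjoint, so by~\eqref{eq:total} this walk collects at least $\gamma'\rho\ell/52\geq\gamma'\rho\delta N/104$ columns.
\end{proof}

\begin{theorem}\label{thm:main}
For every $k\geq1$ there is $\gamma=2^{-\mathcal{O}(k^2)}$ such that every always-connected temporal graph $\mathcal{G}$ with $n$ vertices and path-width less than $k$ has the following properties.
\begin{enumerate}
\item For every set $X$ of vertices, and from every vertex and starting time, some walk of at most $4n$ steps visits at least $\gamma|X|$ vertices of $X$.
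\item From every vertex, $\mathcal{G}$ can be explored in $2^{\mathcal{O}(k^2)}n\log n$ steps.
\end{enumerate}
Given a path decomposition with bags of size at most $k$, these walks can be computed in deterministic polynomial time.
\end{theorem}
\begin{proof}
Put $\gamma=\gamma(k,1/2)$. This is a product of $k$ factors, each at least $2^{-\mathcal{O}(k)}$.

Let $X\neq\emptyset$ and $a=\lceil n/|X|\rceil$. Take a path decomposition with at most $n$ bags, each of size at most $k$. For each $v\in X$, insert $a$ new copies of a bag containing $v$ next to that bag, and mark the new copies with $v$. The resulting path decomposition has $N\leq n+a|X|\leq3n$ bags, of which $a|X|\geq N/2$ are marked.

Together with any $N$ consecutive snapshots, this decomposition is a strip of width at most $k$ and fragmentation $1$, in which all vertices are permanent. Use the snapshots that begin $n$ steps after the given starting time. Theorem~\ref{thm:strip} gives a walk that collects at least $\gamma N\geq\gamma a|X|$ columns, and so visits at least $\gamma|X|$ vertices of $X$. By Lemma~\ref{lem:reach}, we can get to its first vertex in time. This proves the first statement.

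For the second, apply the first repeatedly, with $X$ the set of unvisited vertices. After $\lceil\gamma^{-1}\ln n\rceil+1$ rounds, fewer than one vertex remains.

Finally, the proof of Theorem~\ref{thm:strip} is constructive. We can test all $N^2$ timetables, and we find the stretches by computing one sequence of reachable sets for each pair $c<c'$. The recursion has depth at most $k$, and the calls at any one depth use disjoint sets of columns. Each round therefore takes polynomial time. Since each round visits a new vertex, there are at most $n$ rounds.
\end{proof}

\begin{corollary}\label{cor:tight}
For each fixed $k\geq2$, the worst-case exploration time of always-connected temporal graphs with $n$ vertices and path-width at most $k$ is $\Theta(n\log n)$. The same holds when the underlying graph is a grid with a fixed number $h\geq3$ of rows.
\end{corollary}
\begin{proof}
A grid with $h$ rows has path-width at most $h$, so both upper bounds follow from Theorem~\ref{thm:main}. For the lower bounds, take the largest instance of Lemma~\ref{lem:pw2} that fits and attach the remaining vertices as static pendant trees. In the case of grids, let the missing edges appear after the last period.
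\end{proof}

The condition $k\geq2$ is necessary. At path-width $1$ the underlying graph is a tree, so all snapshots are equal and $2n$ steps suffice.

\begin{corollary}\label{cor:algorithms}
On always-connected temporal graphs of bounded path-width, \textsc{Temporal Exploration} has a polynomial-time $\mathcal{O}(\log n)$-approximation. Moreover, $\mathcal{O}(\log n)$ agents with a common start can together visit all vertices within $4n$ steps.
\end{corollary}
\begin{proof}
For bounded path-width, an optimal path decomposition can be computed in linear time~\cite{B}. Every exploration takes at least $n-1$ steps, so the first statement follows from Theorem~\ref{thm:main}. For the second, let all agents start at time $1$, and let each visit a fraction $\gamma$ of the vertices missed by the preceding agents.
\end{proof}

\section{Discussion}\label{sec:discussion}
We have determined the worst-case exploration time for every fixed path-width, up to a constant factor. A constant fraction of any set can be visited in linear time, and the only further loss is the logarithmic number of rounds forced by Lemma~\ref{lem:pw2}. Tree-width behaves differently. The linear bound for a constant fraction fails at tree-width $2$ (Corollary~\ref{cor:tw2}), and the bound $\mathcal{O}(n\log n)$ fails at tree-width $3$ (Theorem~\ref{thm:tw}).

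We have not improved the upper bound $\mathcal{O}(n\log^3 n)$ of~\cite{M} for bounded tree-width, or for sparse graphs in general. Theorem~\ref{thm:tw} suggests asking whether the answer for fixed tree-width $k$ is $n\log n\,(\log\log n)^{\Theta(k)}$. Our induction loses a constant factor at each level, which it can afford because there are at most $k$ levels. In a tree decomposition, parts of full width can be nested to unbounded depth, so a different argument seems necessary.

Two questions also remain for path-width. The first is whether the factor $2^{\mathcal{O}(k^2)}$ can be replaced by a polynomial in $k$. The second concerns grids with exactly two rows. Theorem~\ref{thm:main} improves their upper bound from $\mathcal{O}(n\log^3 n)$ to $\mathcal{O}(n\log n)$, but we do not know whether $\mathcal{O}(n)$ steps suffice.

\end{document}
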